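\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{definition}{\sc Definition}
\newtheorem{claim}{\sc Claim}
\newtheorem{example}{\sc Example}
\newenvironment{proof}{\par\noindent{\sc Proof.} }{\hspace*{\fill}$\Box$\vspace{1ex}}

\title{Primitive Words Are Beyond Finite Index,\\ One Counter, and Finite Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been conjectured since 1991 that the set $Q$ of primitive words is not
context-free. It is known that $Q$ is neither linear nor unambiguous. We prove
that $Q$ lies outside the closure of the linear and the one-counter languages
under substitution. In particular, $Q$ has no grammar of finite index, and no
finite-turn or one-counter pushdown automaton accepts it. We also prove that
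every context-free language that contains $Q$ and no square is inherently
ambiguous of infinite degree. The conjecture itself remains open.
\end{abstract}

\section{Introduction}

A nonempty word is {\em primitive} if it is not of the form $u^p$ with $p\ge2$.
Whether the set $Q$ of primitive words over two letters is context-free is among
the best known open questions about formal languages. The expected answer is no.
We do not reach that answer in full. We prove it for all grammars assembled by
substitution from linear and one-counter pieces, and for all grammars of bounded
ambiguity.

\subsection{Prelude}

Li and Vit\'anyi \cite{LV} treated regular and deterministic context-free
languages by examining one well-chosen input in place of a pumping argument. They
asked for methods that reach nondeterministic context-free languages, and for a
treatment of ambiguity. The language $Q$ is a natural test for any such method.
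D\"om\"osi, Horv\'ath and Ito conjectured in 1991 that it is not context-free
\cite{DHI}. It satisfies the conclusions of the pumping lemma, Ogden's lemma and
the interchange lemma; see the monograph \cite{DI}.

The strongest partial results we know of are Petersen's theorem that $Q$ is not
unambiguous \cite{Pe}, and Horv\'ath's theorem that it is not linear \cite{Ho};
see the survey \cite{Li}. Sin'ya showed that every regular language of positive
density contains a nonprimitive word \cite{Si}.

The difficulty is that a primitive word can have many proofs of primitivity, and
the grammar may choose among them. We remove these choices a few at a time. For
suitable words $u$ and $v$, the primitive words built from $u$ and $v$ form a copy
of $Q$. A grammar for $Q$ therefore yields a new grammar for $Q$, and a good choice
of $u$ and $v$ makes the new one simpler. When no more simplification is needed,
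one input suffices. It has five independent periodic tracks, of which a long
linear derivation can check at most two.

\subsection{Outline of the Paper}

{\em Greibach's family} is the least family that contains the linear and the
one-counter languages and is closed under substitution \cite{Gr,Be}. It includes
the metalinear, finite-turn, finite-index and iterated counter languages. Our
main result, Theorem~\ref{main}, is that $Q$ is not in this family.
Section~\ref{counter} removes the counters. Section~\ref{linear} treats linear
derivations, and its results hold for every grammar that generates $Q$.
Section~\ref{subst} combines the two.

Our second result, Theorem~\ref{amb}, is that no grammar of bounded ambiguity
generates a language that contains $Q$ and no square. This strengthens Petersen's
theorem, and it also applies to the language of nonsquares. Koechlin \cite{Ko}
gave an analytic criterion for infinite ambiguity and proved the inherent
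ambiguity of $\{a^nb^ma^pb^q: n\ne p \mbox{ or } m\ne q\}$. Our argument is
geometric. It builds on Parikh's theorem \cite{Pa} and on the noncrossing
structure of bounded languages found by Ginsburg, Spanier and Ullian
\cite{GS,GU}. Kolmogorov complexity enters only there, in the choice of a vector.

\section{Primitive Words and Grammars}

The alphabet is $\{a,b\}$. The results extend to larger alphabets by intersecting
with $\{a,b\}^*$. A conjugate of a $p$th power is a $p$th power, so we may write
words on a circle. A {\em tree} is a derivation tree from the start symbol to a
terminal word, its {\em yield}. Variables that occur in no tree are always
discarded. A grammar has finitely many variables, but may have infinitely many
rules.

\begin{definition}\rm
A {\em code} is a morphism $\phi$ of $\{a,b\}^*$ with $|\phi(a)|=|\phi(b)|$, such
that $\phi(w)$ is primitive if and only if $w$ is. The words $\phi(a),\phi(b)$ are
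its {\em blocks}.
\end{definition}

\begin{example}\label{marker}\rm
Take two different words of equal length that begin with $b$ and end with the same
maximal run of $a$'s, longer than all their other runs of $a$'s. They are the
blocks of a code. Indeed, a rotation that fixes $\phi(w)$ permutes the longest
runs, so it moves by whole blocks and fixes $w$.
\end{example}

Let $\phi$ be a code. Consider the finite transducer that reads a product of
blocks and prints $x$ on reading the first letter of $\phi(x)$. Its state records
the place in the current block and, inside a block, which block it is. In a tree
of $G$ with yield $\phi(w)$, label each node with the transducer states at its two
ends, and replace each terminal by what is printed. The resulting trees are those
of a grammar $G^\phi$, which generates $\phi^{-1}(L(G))$. Thus
\[ \phi(Q)\subseteq L(G)\subseteq Q \quad\mbox{implies}\quad L(G^\phi)=Q. \]
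A {\em reduct} of $G$ is a grammar obtained by finitely many such operations.

A variable is {\em repeatable} if some tree has three nodes with that variable,
none above another. Every variable derivable from a repeatable one is repeatable.
A repeatable variable of a reduct comes from a repeatable variable of $G$.

\begin{definition}\rm
A {\em layered grammar} is a finite sequence of layers. A {\em label} for a layer
is a letter, the empty word $\epsilon$, or a variable of an earlier layer. There
are two kinds of layer.
\begin{itemize}
\item A {\em linear layer} has rules $A\to XB$, $A\to BX$ and $A\to\epsilon$, where
$A,B$ belong to the layer and $X$ is a label.
\item A {\em counter layer} is a finite automaton whose transitions carry a label
and change a counter by $-1$, $0$ or $1$. Its variables are pairs of states
$[p,q]$. There is a rule $[p,q]\to X_1\cdots X_t$ for each run from $p$ to $q$ with
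these labels in which the counter starts and ends at $0$ and is never negative.
\end{itemize}
\end{definition}

Every language in Greibach's family has a layered grammar. Substitution stacks the
layers, and a one-counter language with zero tests is obtained by substituting
languages of counter layers into a regular language. A reduct of a layered grammar
is layered, with the same sequence of kinds.

If a label generates a finite language, we can {\em spell it out}. This means
replacing each rule or transition that carries it by chains labelled with letters
and $\epsilon$, one chain for each word. A nonrepeatable variable occurs at most
twice as a label in any tree, since no such occurrence is above another.

\section{One-Counter Languages}\label{counter}

A counter can certify primitivity. For instance, every word with exactly one more
$a$ than $b$ is primitive. We show that a suitable code makes the counter
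unnecessary. The proof uses the familiar device of cutting a high run at two
levels, as in \cite{VP}.

\begin{lemma}[Counter]\label{count}
Let a layered grammar generate $Q$. Suppose that no label of a certain counter
layer is a repeatable variable. Then there are a code $\theta$ and a number $H$
such that every word of $\theta(Q)$ has a tree in which the counter of that layer
never exceeds $H$.
\end{lemma}

\begin{proof}
Let the automaton have $N$ states. A walk in it is {\em plain} if its labels are
letters or $\epsilon$. Its {\em weight} is the total change of the counter; we
ignore nonnegativity for the moment. A state $p$ is {\em ascending} for a code
$\phi$ if each of the two blocks is read by a closed plain walk at $p$ of positive
weight. Define {\em descending} in the same way with negative weight.

Both properties pass from $\phi$ to $\phi\circ\chi$, for any code $\chi$. Choose
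$\phi$ to maximize the number of ascending states plus the number of descending
states. Fix two walks for each of them, and let $d$ bound the lengths of these
walks. Put
\[ \psi(a)=baba^{N+2},\qquad \psi(b)=bbba^{N+2},\qquad \theta=\phi\circ\psi . \]

\begin{claim}\label{asc}
If a closed plain walk at $p$ of positive weight reads a nonempty product of
$\theta$-blocks, then $p$ is ascending for $\phi$. The same holds for negative
weight and descending states.
\end{claim}

\begin{proof}
The walk reads $\phi(u)$, where $u$ begins with $b$ and ends in $a^{N+2}$. Some
state repeats at the boundaries of the last $N+2$ blocks $\phi(a)$. Hence there
are closed plain walks at $p$ reading $\phi(v)$ and $\phi(v')$, where $v=ua^j$,
$v'=ua^{j'}$ and $0<j<j'$. By Example~\ref{marker},
\[ \chi(a)=u^Kuvv',\qquad \chi(b)=u^Kvuv' \]
defines a code. For large $K$, the state $p$ is ascending for $\phi\circ\chi$. By
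maximality it is ascending for $\phi$.
\end{proof}

Let $y\in\theta(Q)$, and take a tree for $y$ with the fewest transitions of the
layer. Suppose that one of its runs reaches height $H$, and fix such a moment. For
$d\le h<H$, mark the last moment before it and the first moment after it at which
the counter is $h$. At both marks record the state of the automaton and the state
of the transducer for $\theta$.

The run has boundedly many variables as labels. So if $H$ is large enough,
independently of $y$, there are $h<h'$ with equal records such that the rising part
from $h$ to $h'$ and the falling part from $h'$ to $h$ are both plain. These parts
are closed walks and stay at height at least $h$. They do not both read
$\epsilon$, since otherwise we could delete them.

If the rising part reads a nonempty word, it passes a boundary between
$\theta$-blocks. By Claim~\ref{asc} the state there is ascending for $\phi$. So
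there is a closed plain walk of positive weight at that point which reads the
conjugate of $y$ starting there. If the rising part reads $\epsilon$, use that
part itself as the closed walk. In the same way the falling part gives a closed
walk of negative weight.

Insert positive numbers of copies of the two walks, so that their weights cancel.
The counter stays nonnegative because $h\ge d$. The new tree has yield $y^e$ with
$e\ge2$, a contradiction.
\end{proof}

\section{Linear Languages}\label{linear}

In this section $G$ is any grammar that generates $Q$. Fix some of its rules of
the form $A\to xB$ or $A\to Bx$, with $x\in\{a,b,\epsilon\}$, and call them
{\em steps}. The steps of a reduct are the rules that come from steps.

A {\em path} is a derivation $A\Rightarrow^* xBy$ made of steps. It {\em reads} $x$
on the left and $y$ on the right. Picture two heads on the yield of a tree, moving
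towards each other. We write $l=|x|$ and $r=|y|$, and call $l-r$ the {\em drift}.
The sum of the two head positions is the {\em offset}; along a path it changes by
the drift.

A path with $A=B$ is a {\em cycle}. It is {\em nonempty} if $l+r>0$, and
{\em balanced} if $l=r$. A path is {\em pure} if it reads only $a$'s. Every path
decomposes into simple cycles and a path without repeated variables. A cycle of
$G^\phi$ comes from a cycle of $G$ with both lengths multiplied by the block
length. The latter can be repeated at will in a tree whose yield is a product of
blocks.

\begin{theorem}[Paths]\label{paths}
{\rm (i)} $G$ has a reduct in which no repeatable variable lies on a nonempty
cycle.

{\rm (ii)} For every $\delta>0$ there is a primitive word $y$ such that no path in
a tree for $y$ reads $\delta|y|$ or more letters.
\end{theorem}

\begin{example}\rm
Consider the words $xby$ with $|x|=|y|$ in which the central $b$ is the only $b$
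whose mirror position also holds a $b$. They form a linear language. They are all
primitive, since in a $p$th power the number of such positions is divisible by
$p$. So a single path can certify primitivity by checking where the two heads meet
$b$'s together. The proof of Part (ii) has to defeat such checks.
\end{example}

\subsection{Sparse Words}

Let $N$ be the number of variables of $G$, and put
\[ M=(2N^3)!,\quad M'=M\cdot N!,\quad k=(NM)!,\quad c=ba^{M'-1},\quad \omega=c^k . \]
These are recomputed whenever we replace $G$ by a reduct. The letter $T$ denotes a
sufficiently large multiple of $M'$, and $O(1)$ denotes a bound independent of $T$.

A word is {\em sparse} if it is a product of factors $\omega$ and $a^{M'}$. The
stretches between successive factors $\omega$ are its {\em gaps}. A {\em cluster}
is a sparse word that begins and ends with $\omega$, possibly $\omega$ itself. A
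{\em left pass} of a cluster $X$ is a path that reads $X$ on the left and only
$a$'s on the right. {\em Right passes} are defined symmetrically, and everything we
prove about one side holds for the other.

\begin{lemma}[Replacement]\label{repl}
By inserting cycles, a left pass of $\omega$ can be turned into a left pass of any
given cluster $X$. The right length increases by a multiple of $M$, and stays zero
if it was zero. While reading the last run of any $\omega$ in $X$, the pass visits
a variable on a pure simple cycle with $l>0$.
\end{lemma}

\begin{proof}
At the $k+1$ boundaries of the factors $c$, record the variable and the right
length modulo $M$. Two records agree, at a distance $d\le NM$. The cycle between
them reads $c^d$, and $d$ divides $k$. Inserting $k/d$ copies of it adds one
$\omega$ to the pass. So we obtain a pass of $\omega^j$ for each $j\ge1$.

Some variable repeats while a run $a^{M'-1}$ is read. This gives a pure simple
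cycle with $1\le l\le N$. Inserting it $M'/l$ times adds $a^{M'}$ on the left and
a multiple of $M$ letters on the right. So we can create the gaps of $X$.
\end{proof}

The {\em weight} of the pass is the drift of the $k/d$ cycles that add one
$\omega$.

The {\em state} of a node consists of its variable and the numbers of letters to
its left and to its right, modulo $M$. A state is {\em admissible} if it belongs to
a node of a tree with sparse yield, where neither end of the node is strictly
inside an $\omega$, and there is an $\omega$ both inside and outside the node. For
each admissible state fix one such node. Call its context and its subtree the
{\em outer} and {\em inner completions}. On the circle, each completion is a
cluster with some $a$'s on either side, and has length $O(1)$. A path between
admissible states can be completed to a tree. The length of that tree's yield, and
the positions of the two added clusters, are multiples of $M$.

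We shall use codes of one special form. Let $\alpha$ be a sparse word that begins
with $\omega$ and has at least three factors $\omega$. Suppose its gaps are
nonempty, and its final gap exceeds all others by more than $M'$. Obtain $\alpha'$
by moving the second $\omega$ a distance $M'$ to the right. By
Example~\ref{marker}, $\phi_\alpha(a)=\alpha$ and $\phi_\alpha(b)=\alpha'$ define a
code. We also use the five positions
\begin{equation}\label{five}
t_i=100(2^i-2)T\quad(1\le i\le5)\qquad\mbox{modulo } 10^4T .
\end{equation}
Their sums $t_i+t_j$, for different pairs $i\le j$, are at least $200T$ apart.

\begin{lemma}[Balance]\label{bal}
$G$ has a reduct in which every pure cycle is balanced.
\end{lemma}

The proof is in the Appendix. It suffices to prove Theorem~\ref{paths} for this
reduct. For Part (ii), note that the words $y$ we construct are arbitrarily long,
and that a code multiplies the length read by a path by the block length, up to an
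error of two blocks. So for the rest of the section all pure cycles are balanced.
This has two consequences.

First, a pure path has drift at most $N$ in absolute value. Hence a path that reads
$j$ letters $b$ satisfies
\begin{equation}\label{drift}
|l-r|\le (j+1)(N+1).
\end{equation}

Second, call a pure path a {\em link} if it reads at least $N$ letters. A link
visits a nonempty pure simple cycle, so we can add any multiple of $N!$ letters to
both of its sides. Suppose a path consists of passes, each preceded and followed
by a link. Then we can {\em place} the passes at any positions congruent to their
present ones modulo $N!$. The only conditions are that their order in time is kept,
and that they are far enough from each other and from the ends of the path. The
drift does not change.

\subsection{Three Branches}

We prove Theorem~\ref{paths}(i). Put $m=100$, $L=100m^2$ and
\[ q_i=\bigl(L(i-1)+i(i-1)/2\bigr)T . \]
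Let $\alpha$ be the sparse word of length $q_{m+1}$ with an $\omega$ at each of the
positions $q_1,\ldots,q_m$ and nowhere else.

\begin{claim}\label{alt}
In a tree whose yield is a product of $\phi_\alpha$-blocks, every long enough path
contains three consecutive passes of $\omega$, in the order right, left, right,
each preceded and followed by a link.
\end{claim}

\begin{proof}
By (\ref{drift}), the offset changes by $O(1)$ while the left head reads a block.
During some part of that time the right head stays in one block and the left head
reads at least $30$ factors $\omega$. Measure each head from the start of its
block, and let the offset be $D+O(1)$. Use the left position as time. The $i$th
$\omega$ on the left is read at time $q_i+O(1)$, and the $j$th on the right at
time $D-q_j+O(1)$.

Omit the first and last of these indices $i$. Choose $s$ so that
$f(i)=q_i+q_{s-i}-D$ has absolute value at most $(L+m)T/2$ at one of the others.
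The differences $f(i+1)-f(i)$ equal $(2i+1-s)T$, so $|f(i)|\le0.6LT$ at all of
them. The differences are increasing multiples of $T$. Hence $|f(i)|\le T/3$ for at
most two indices, and the rest form at most three intervals on which $f$ has
constant sign. One interval contains four consecutive indices. There the left and
right passes alternate, at least $T/4$ apart.
\end{proof}

Suppose that a repeatable variable of $G^{\phi_\alpha}$ lies on a nonempty cycle.
Then $G$ has a tree with sparse yield that contains three very long paths, none
above another. From the middle of these paths take subpaths $\pi_1,\pi_2,\pi_3$,
from left to right, whose passes are
\[ \pi_1:\ \mbox{right, left, right};\qquad \pi_2:\ \mbox{right, left};\qquad
\pi_3:\ \mbox{right}. \]
Each begins and ends with a link. Apart from $a$'s, the rest of the circular yield
consists of six clusters $V_1,U_1,V_2,U_2,V_3,U_3$, in this order. Here $U_i$ lies
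below $\pi_i$, and $V_i$ just before its left side.

By Lemma~\ref{repl}, turn the six passes, in the order listed, into passes of
\[ U_3,\ U_2,\ V_3;\qquad U_1,\ V_1;\qquad V_2 . \]
Let $R$ be a very large multiple of $M$. Lengthen the three paths so that each side
reads about $8R$, $7R$ and $5R$ letters, respectively. Up to errors independent of
$R$, the circle has length $40R$ and the positions, in units of $R$, are these:
\[
\begin{array}{l|cccccc}
 & V_1&U_1&V_2&U_2&V_3&U_3\\ \hline
\mbox{position} &0&8&16&23&30&35\\
\mbox{antipode} &20&28&36&3&10&15
\end{array}
\]
The path $\pi_1$ meets the antipodes of $U_3,U_2,V_3$ at times $1,3,6$, on the
right, left and right. The path $\pi_2$ meets those of $U_1,V_1$ at times $2,4$, on
the right and left. The path $\pi_3$ meets that of $V_2$ on the right. Half the
length of the circle is a multiple of $N!$. So we can place each pass exactly
opposite the cluster that it copies. The yield is now a square, a contradiction.
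This proves Part (i).

\subsection{Long Paths}

For Part (ii) we first show that the offset cannot wander. A path is {\em clean}
if it consists alternately of passes of $\omega$ and links, the states at both
ends of each pass are admissible, and each $\omega$ is read at a position
divisible by $M$.

\begin{lemma}[Drift]\label{nodrift}
A clean path that returns to its initial state, alternating passes and links
cyclically, and has equally many left and right passes, is balanced.
\end{lemma}

\begin{proof}
Let $\gamma$ be such a path with drift $D\ne0$. Repeat it indefinitely, and group
its passes into maximal {\em series} on the same side. By Lemma~\ref{repl} we can
add passes to a series, by turning one pass into a pass of
$\omega a^{M'}\omega\cdots a^{M'}\omega$. Fix for each series of $\gamma$ the pass
used for this. Each added pass changes the drift by the weight of that pass.

Call a sequence of passes {\em symmetric} if reversing it interchanges left and
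right. An even number of consecutive series can be made symmetric: pair the first
with the last, the second with the last but one, and so on, and lengthen the
shorter series in each pair. We claim that this gives symmetric paths with
arbitrarily large absolute drift.

{\bf Case 1.} The weights for some left series and some right series have nonzero
sum. Take a path that starts with the first and ends with the second. Make it
symmetric, and then lengthen both of these series equally.

{\bf Case 2.} All left weights equal some $w$, and all right weights equal $-w$.
Take $K$ periods of $\gamma$, starting at the beginning of a series. Making this
path symmetric adds equally many left and right passes. So its drift is $KD$.

By symmetry, suppose that the drift is large and positive. Let the symmetric path
have $2s$ passes. Add one left pass at each end, by lengthening a left series or by
following $\gamma$ to the next left pass. Add the adjacent links of $\gamma$, and
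attach the completions. Let $J_1$ and $J_2$ be the clusters of the outer and inner
completions. Turn the first added pass into a pass of $J_2$, and the last into a
pass of $J_1$. All this changes the drift by a bounded amount.

Let the circle have length $2n$, with the outer $J_1$ at position $0$ and the inner
$J_2$ at position $n+t$. Then $t$ is half the drift plus a bounded amount, so it is
as large as we please. It is a multiple of $M/2$, hence of $N!$. Lengthening links
does not change $t$.

Place the copy of $J_2$ at position $t$. Take a multiple $R$ of $M$ that is much
larger than everything so far. For $1\le p\le2s$, place the $p$th middle pass at
position $pR$ if it is a left pass, and at position $-pR$ if it is a right pass.
Place the copy of $J_1$ at $(2s+1)R$. Lengthen the last link so that the inner $J_2$
comes $t$ places after it. Then $n=(2s+1)R$. By symmetry, each left pass at $pR$ is
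opposite the right pass at $-(2s+1-p)R$. The yield is a square, a contradiction.
\end{proof}

\begin{corollary}\label{bounded}
Suppose that in each initial part of a clean path the numbers of left and right
passes differ by at most $30$. Then its drift is $O(1)$.
\end{corollary}

\begin{proof}
At the start of each pass record the state and the difference of the two numbers.
Whenever a record repeats, delete the part in between, which is balanced. Only
$O(1)$ passes remain, and (\ref{drift}) applies.
\end{proof}

We now prove Theorem~\ref{paths}(ii). Let $n=10^4T$, and let $p_1,\ldots,p_5$ be
distinct large primes with product $P$. Let $y$ be the sparse word of length $Pn$
whose factors $\omega$ are as follows. For $0\le\tau<P$ and $1\le i\le5$ there is
one at position
\[ \tau n+t_i+M' \mbox{ if $p_i$ divides $\tau$},\qquad
\tau n+t_i \mbox{ otherwise}, \]
with $t_i$ as in (\ref{five}). The factors with a given $i$ form {\em track} $i$. A
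rotation that fixes $y$ must move by $\tau n$ for some $\tau$, and each $p_i$ must
divide $\tau$. So $y$ is primitive.

Suppose that a path in a tree for $y$ reads at least $\delta|y|$ letters. Discard
$n$ letters on each side at both of its ends. Then there is always an $\omega$
inside and outside the current node.

\begin{claim}
Along the path, the offset stays within $O(1)$ of a constant $D$. The bound does
not depend on the primes.
\end{claim}

\begin{proof}
A {\em collision} is a moment at which both heads are within $N$ letters of factors
$\omega$. At a collision the offset is $t_i+t_j+O(1)$ modulo $n$, for some $i,j$. A
stretch without collisions is clean, apart from pieces at its ends that read $O(1)$
letters $b$. As long as its drift is less than $n$ in absolute value, the numbers
of left and right passes differ by at most $30$. By Corollary~\ref{bounded} and
(\ref{drift}) the drift is then $O(1)$, so it never gets near $n$.

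Thus the offsets at successive collisions differ by $O(1)$. The numbers
$t_i+t_j+hn$, with $i\le j$ and $h$ an integer, are $200T$ apart. So all collisions
are near the same one.
\end{proof}

At most one pair $i\le j$ has $t_i+t_j$ within $10T$ of $D$ modulo $n$. Call the
tracks of that pair {\em watched}, and let $q$ be the product of their primes, with
$q=1$ if there is no such pair. Whenever one head is within $5T$ of an $\omega$ on
an unwatched track, the other head is at least $4T$ from every $\omega$.

Choose $x_0$ so that $x_0$ and $D-x_0$ are at least $5T$ from all $t_i$ modulo $n$.
Consider the moments at which the left head arrives at a position congruent to
$x_0$ modulo $qn$. There are at least $\delta P/(3q)-O(1)$ of them, and $P/q$ is a
product of at least three large primes. So two of these moments have the same
variable and the same offset. Between them lies a cycle that reads $Kqn$ letters on
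each side, for some $K\ge1$.

Repeat this cycle $P$ times. On each side it now reads $Kq|y|$ letters. On the
watched tracks these agree with the periodic continuation of $y$. On the unwatched
tracks some factors $\omega$ may be misplaced by $M'$.

Each of these can be corrected. Its pass is preceded and followed by pure paths
that read $T$ letters on its side. Each such pure path contains many disjoint
balanced cycles with $1\le l\le N$, and hence at least $M'$ with the same $l$.
Delete $M'/l$ of them on one side of the pass, and add $M'$ letters to both sides
of the pure path on the other. This moves the $\omega$ by $M'$ and changes nothing
else.

Insert the corrected cycle into the tree for $y$. The new yield is $y^{1+2Kq}$, a
contradiction. This completes the proof of Theorem~\ref{paths}.

\section{Iterated Substitution}\label{subst}

\begin{theorem}\label{main}
The language $Q$ is not in Greibach's family.
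\end{theorem}

\begin{proof}
Suppose that a layered grammar generates $Q$. Its steps are the rules $A\to xB$ and
$A\to Bx$ of linear layers with $x\in\{a,b,\epsilon\}$. By induction on $j$ we
obtain a layered grammar for $Q$, with the same number of layers, such that
\begin{quote}
the first $j$ layers are linear, and each repeatable variable in them generates a
finite language.
\end{quote}
Spelling out labels and passing to reducts preserve this property.

Assume it for $j$. In layer $j+1$, spell out all labels that are repeatable
variables. If it is a counter layer, apply Lemma~\ref{count}, and forbid counter
values above $H$. The layer becomes a finite automaton, which we write as a linear
layer. The resulting language lies between $\theta(Q)$ and $Q$, so the reduct by
$\theta$ generates $Q$.

Now layer $j+1$ is linear, and none of its labels is a repeatable variable. Pass to
the reduct given by Theorem~\ref{paths}(i). Below a repeatable variable of this
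layer, every rule is a step or has the form $A\to\epsilon$, and no cycle is
nonempty. So that variable generates a finite language. This completes the
induction.

At the end, spell out the repeatable labels in all layers. Every remaining variable
occurs at most twice as a label in a tree. Hence there is a constant $K$ such that
the letters of every yield are read by at most $K$ paths. This contradicts
Theorem~\ref{paths}(ii) with $\delta=1/K$.
\end{proof}

The languages of finite index are those obtained from linear languages by iterated
substitution \cite{GS68}, and they include the finite-turn languages. So we have
the following.

\begin{corollary}
No grammar of finite index generates $Q$. No finite-turn pushdown automaton and no
one-counter automaton accepts $Q$.
\end{corollary}

\begin{example}\rm
Let $L_x$ be the linear language of words of odd length with middle letter $x$. The
nonsquares form the language $L_a\cup L_b\cup L_aL_b\cup L_bL_a$, which has finite
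index. So no proof of Theorem~\ref{main} can rely on squares alone. The proofs of
Lemma~\ref{count} and Theorem~\ref{paths}(ii) do produce higher powers.
\end{example}

\section{Ambiguous Context-free Languages}

For ambiguity, squares are enough. In this section grammars have finitely many
rules.

\begin{theorem}\label{amb}
Let $G$ be a context-free grammar that generates every primitive word and no
nonempty square. For every $m$, some word has at least $m$ trees in $G$.
\end{theorem}

\begin{proof}
Conversion to Chomsky normal form does not increase the number of trees of a
nonempty word, so we assume that form. For $e\in\mathbb N^{2m}$ put
\[ w(e)=a^{e_1}b\,a^{e_2}b\cdots a^{e_{2m}}b . \]
Let $E\subseteq\mathbb R^{2m}$ be the subspace defined by $e_i=e_{i+m}$ for
$1\le i\le m$. If $e\in E$, then $w(e)$ is a square.

In a tree for $w(e)$, label each node with the numbers of $b$'s that precede its
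two ends. The {\em type} of the tree is the set of labelled variables that occur in
it. There are finitely many types. We use the following form of Parikh's theorem
\cite{Pa}, applied to the labelled grammar. For each type $\tau$ there are finite
sets $B_\tau$ and $P_\tau$ such that the vectors $e$ of trees of type $\tau$ are the
sums of one element of $B_\tau$ and a nonnegative integer combination of $P_\tau$.
Each vector of $P_\tau$ comes from a derivation $A\Rightarrow^+a^sAa^t$ at a
labelled variable of $\tau$.

So each vector of $P_\tau$ has one or two nonzero entries. Two supports $\{i,j\}$
and $\{i',j'\}$ never satisfy $i<i'<j<j'$, since the yields of two nodes are nested
or disjoint. Let $M$ be a common multiple of the nonzero minors of the matrices
with column sets $P_\tau$.

Choose $z\in E$ with entries in $\{1,\ldots,K\}$ and Kolmogorov complexity
$C(z|K)\ge m\log K-1$, for large $K$. A fixed nontrivial rational linear equation on $E$
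would let us compute one of $z_1,\ldots,z_m$ from the others, giving
$C(z|K)\le(m-1)\log K+O(1)$. Hence $z_1,\ldots,z_m$ are distinct. For the same
reason, if a subset of some $P_\tau$ has $z$ in its span, then it has all of $E$ in
its span.

Fix an integer vector $d\notin E$. Consider $e=M(sz+td)$, where $t$ and $s/t$ tend
to infinity. The words $w(e)$ are eventually primitive, so infinitely many of them
have trees of one type $\tau$. It follows that $z$ lies in the closed cone
generated by $P_\tau$. Let $F$ be the set of vectors of $P_\tau$ that have a
positive coefficient in some nonnegative representation of $z$. By averaging, $z$
is a strictly positive rational combination of all of $F$. Thus $E$ lies in the
span of $F$.

\begin{claim}
The linear forms that vanish on $F$ form a space of dimension at most one.
\end{claim}

\begin{proof}
Join two indices if they form the support of a vector of $F$. If a form vanishes on
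$F$, so does its restriction to any connected component, and that restriction is
determined by one coefficient. The restriction vanishes on $E$. So if it is
nonzero, its component contains a pair $i,i+m$. Draw the indices on a circle. The
edges do not cross, so two different components cannot both join antipodal points.
\end{proof}

Let $\ell$ span this space, with $\ell=0$ if the space is trivial. By Cramer's rule
and the choice of $M$, every $v\in M\mathbb Z^{2m}$ with $\ell(v)=0$ is an integer
combination of $F$. Adding $s'z$, for any large enough $s'$ divisible by a suitable
fixed integer, makes all coefficients nonnegative integers. So if $w(e)$ has a tree
of type $\tau$, then so has $w(e+v+s'z)$.

If $\ell(d)=0$, we could take $v=-e$ and generate the square $w(s'z)$. Hence
$\ell(d)\ne0$, and we choose the sign so that $\ell(d)>0$. Since
$\ell(e)=Mt\,\ell(d)$ is unbounded, some $p\in P_\tau$ has $\ell(p)>0$. Fix one of
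our vectors $e$, and apply Cramer's rule to a basis made of $p$ and vectors of $F$.
We find that
\begin{quote}
for every $e'\in M\mathbb Z^{2m}$ with $\ell(e')\ge\ell(e)$, the word $w(e'+s'z)$
has a tree of type $\tau$ for all large and sufficiently divisible $s'$.
\end{quote}

Now let $d$ vary. The forms $\ell$ so obtained vanish on $E$, and no integer vector
outside $E$ is in all their kernels. So there are $m$ independent ones,
$\ell_1,\ldots,\ell_m$. They belong to different types, since a type determines its
form up to a scalar. Choose $e'\in M\mathbb Z^{2m}$ with every $\ell_i(e')$ large.
For a suitable $s'$, the word $w(e'+s'z)$ has trees of all $m$ types.
\end{proof}

\begin{corollary}
No grammar of bounded ambiguity generates $Q$. The context-free language of
nonsquares is inherently ambiguous of infinite degree.
\end{corollary}

\section{Questions for Future Research}

(1) Is $Q$ context-free? Theorem~\ref{paths} holds for all grammars. What is
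missing is an analogue of Lemma~\ref{count} for a stack with two symbols. At a block
boundary a counter layer is described by one of finitely many states, whereas the
relevant top part of a stack may grow with the blocks.

(2) Can a grammar for $Q$ have polynomially bounded ambiguity?

(3) How fast must the ambiguity of a grammar for the nonsquares grow? The usual
grammar has linear ambiguity.

\section*{Appendix: Proof of Lemma~\ref{bal}}

We first make all cycles nearly balanced, and then make the pure ones exactly
balanced.

\begin{claim}\label{near}
For every $\varepsilon>0$, the grammar $G$ has a reduct in which all cycles satisfy
$|l-r|\le\varepsilon(l+r)$.
\end{claim}

\begin{proof}
The {\em slope} of a grammar is the maximum of $l/r$ over its nonempty cycles, or
$0$ if there are none. It is attained on a simple cycle and does not increase in
reducts. Let $\sigma$ be the infimum of the slopes of the reducts of $G$. It is
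enough to prove $\sigma\le1$, since we can then interchange left and right.

First, $\sigma$ is finite. Take any code $\phi_\alpha$, and suppose that
$G^{\phi_\alpha}$ has a nonempty cycle with $r=0$. Then some tree of $G$ has yield
$u\omega v$, with $u,v$ sparse, in which this $\omega$ has a left pass with $r=0$.
Replace it by a pass of $\omega vu\omega$. The yield becomes $(u\omega v)^2$, a
contradiction.

Now suppose $\sigma>1$. Choose an integer $L$ such that $L/\sigma$ and
$L(1-1/\sigma)$ exceed $20$. Put $\kappa=(1-1/\sigma)/4$ and $\eta=\kappa/(12L)$.
Replace $G$ by a reduct of slope at most $\sigma+\eta$. Let $\alpha$ be
$\omega a^T\omega a^T\omega$ followed by enough $a$'s to have length $n=LT$.

The quantity $(\sigma+\eta)r-l$ is additive along paths, and at least $-N$ on every
path. The grammar $G^{\phi_\alpha}$ has a cycle with $l/r\ge\sigma$. On the
corresponding cycle of $G$ the quantity is at most $\eta l$. Repeat that cycle and
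cut it into pieces with $l=3n$. On some piece the quantity is at most $3\eta n$.
Every subpath of that piece therefore satisfies
\begin{equation}\label{line}
|r-l/\sigma|\le6\eta n+2N\le\kappa T .
\end{equation}

The piece reads two consecutive whole blocks on the left. Each begins with
$\omega a^g\omega$, where $T\le g\le T+M'$. While this factor is read, the right
head moves less than $3T$. The right head positions at the starts of the two
readings differ by $n/\sigma$, up to an error of $T$. This number is more than
$20T$ away from every multiple of $n$. All the factors $\omega$ of a block lie in
its first $3T$ letters. Hence, during one of the two readings, the right head stays
in the final gap of a block. Let that gap have length $g'$, so that $g'\ge g$.

By (\ref{line}), the pure path that reads $a^g$ has drift greater than $N$. So it
visits a pure simple cycle with $l>r$. On the circle the yield is
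$Z_1a^gZ_2a^{g'}$, where the cluster $Z_1$ ends with the first $\omega$ passed and
$Z_2$ begins with the second. Turn these passes into passes of $\omega Z_2$ and
$Z_1\omega$. The yield becomes
\[ Z_1Z_2\,a^g\,Z_1Z_2\,a^{g''}, \]
where $g''-g$ is a nonnegative multiple of $M$. Inserting the cycle $(g''-g)/(l-r)$
times gives a square, a contradiction.
\end{proof}

Replace $G$ by a reduct as in Claim~\ref{near}, with $\varepsilon=10^{-7}$. Every
nonempty cycle now has $l,r>0$, and every path satisfies
$|l-r|\le\varepsilon(l+r)+N$. Let $n=10^4T$. While the left head reads $n$ letters,
the offset varies by at most $T/100$.

Let $\alpha$ be the sparse word of length $n$ with a factor $\omega a^T\omega$ at
each position (\ref{five}), and no other $\omega$. Call these five gaps of length
$T$ {\em short}, and let $s_1,\ldots,s_5$ be their midpoints. We show that all pure
cycles of $G^{\phi_\alpha}$ are balanced.

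If not, $G$ has a cycle that reads conjugates of $\alpha^P$ on the left and of
$\alpha^{P-\Delta}$ on the right. By symmetry we may assume $\Delta\ge1$. Repeat it
forever in both directions, with both heads moving on
$\cdots\alpha\alpha\alpha\cdots$. Let $D(m)$ be the offset when the left head
arrives at $mn$. Then $D(m+P)=D(m)+\Delta n$.

\paragraph{Choosing a subpath.}
Call $m$ {\em bad for $i$} if $D(m)$ is within $10T$ of $s_i+s_j$ modulo $n$, for
some $j$. This depends only on $m$ modulo $P$. Each $m$ is bad for at most two
indices. Fix an $i$ for which at most $2/5$ of the residues are bad.

Let $m_h$ be the least $m$ with $D(m)\ge2s_i+hn$. Then $m_{h+\Delta}=m_h+P$. When
the left head is at $m_hn+s_i$, the right head is within $T/50$ of
$(h-m_h)n+s_i$. So both are near the middle of a copy of short gap $i$.

Choose $h\in\{1,\ldots,\Delta\}$ and $d\in\{1,\ldots,P\Delta\}$ uniformly and
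independently. Each of $m_h+d$ and $m_{h+2d}-d$ is uniform modulo $P$. For the
second, note that $h+2d$ modulo $\Delta$ is uniform and independent of $d$. So we
can fix $h$ and $d$ such that neither number is bad for $i$. Put
$K=m_{h+2d}-m_h-d$. Since the offset changes slowly, $K>10d$.

Take the subpath on which the left head goes from $m_hn+s_i$ to $m_{h+2d}n+s_i$. It
reads $K+d$ periods on the left and, up to $T/25$ letters, $K-d$ periods on the
right. Shorten it by $T/4$ left letters at each end. Its end states are admissible,
so we can attach the completions.

The circular yield is now $\alpha^{2K}$, except for two copies of short gap $i$.
Number these copies $0,\ldots,2K-1$, starting at the outer completion. The
exceptions are copies $0$ and $K+d$. Their antipodes are copies $K$ and $d$, which
are read on the left, in periods $m_{h+2d}-d$ and $m_h+d$. By the choice of $h$ and
$d$, while either antipode is read with its two factors $\omega$, the right head
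stays in one long gap. These two long gaps are different.

\paragraph{Repairing the two antipodes.}
We treat copies $0$ and $K$; the other pair is treated in the same way,
independently. Copy $0$, with its neighbours, has become
\[ \omega\,a^xJa^y\,\omega , \]
where $J$ is a cluster of length $O(1)$, and $x,y$ are multiples of $M$ between
$0.2T$ and $0.3T$. The beginning of the subpath visits a pure simple cycle
$\gamma_1$ that increases both $x$ and $y$.

Copy $K$ is read by a pass, a pure path, and another pass. Meanwhile the right head
is in a gap of length $g_0$. Turn the first pass into a pass of $\omega J$. From the
pure path delete cycles whose two lengths are multiples of $M$, until it reads at
most $NM^2$ letters. Copy $K$ has become
\[ \omega\,a^{x'}Ja^{y'}\,\omega ,\qquad x'=0,\quad y'=O(1), \]
and the gap on the right has length $g\le g_0-0.9T$. All of $x',y',g,g_0$ are
multiples of $M$. By Lemma~\ref{repl} there are pure simple cycles $\gamma_2$,
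increasing $x'$ and $g$, and $\gamma_3$, increasing $y'$ and $g$.

We want $x'=x$, $y'=y$ and $g=g_0$. First allow nonnegative real multiplicities.
Using $\gamma_2$ and $\gamma_3$ we reach $x'=x$ and $y'=y$, and this adds at most
$0.7T$ to $g$. Now increase the multiplicity of $\gamma_1$, adjusting the other two
so as to keep these equalities. Then $g$ grows at a constant positive rate, and so
reaches $g_0$.

Thus our three linear equations have a unique solution, and it is nonnegative.
Their determinant has absolute value at most $2N^3$, so it divides $M$. Their
right-hand sides are multiples of $M$. Hence the solution is integral.

After both repairs the yield is a square. This contradiction proves the lemma.
\hspace*{\fill}$\Box$

\end{document}
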